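# The equational theory of recursion-free CCS: undecidability for weak equivalences, and no finite basis for strong bisimilarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equations between open terms of recursion-free CCS when communication and restriction are both present and there are at least two names. For every equivalence between rooted branching bisimilarity and weak trace equivalence, including Milner's observational congruence, the valid equations are not recursively enumerable. Hence no effective complete axiomatisation exists, whatever auxiliary operators are added. For strong bisimilarity over a finite alphabet, the theory is decidable but has no finite basis, even with left merge and communication merge.

## 1. Introduction

An equation between process terms is *valid* if all its closed instances hold. An *equational basis* is a set of valid equations from which every valid equation follows. Finding such a basis for recursion-free CCS is a long-standing aim of process algebra; see [2] for a survey.

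### Previous results

For closed equations, Hennessy and Milner [13] gave infinite complete axiomatisations of strong bisimilarity and observational congruence. Bergstra and Klop [9, 10] obtained finite ones by adding two auxiliary operators, left merge and communication merge. Moller [15] proved that auxiliary operators are necessary for strong bisimilarity. His result was extended to CCS with restriction in [1], and to weak bisimulation congruences in [3, 5].

The positive results for open equations omit either restriction or communication.

- **Strong bisimilarity without restriction and relabelling.** Aceto, Fokkink, Ingólfsdóttir and Luttik [7] gave a finite basis using the two merges, and proved the theory decidable.
- **Strong bisimilarity without communication.** Aceto, Ingólfsdóttir, Luttik and van Tilburg [8] gave a finite basis that covers restriction and relabelling.
- **Weak congruences without restriction and relabelling.** Aceto, Castiglioni, Ingólfsdóttir and Luttik [3] gave a basis for rooted branching bisimilarity using the two merges, and asked for bases for the other weak bisimulation congruences. Their sequel [4] provides these for pure interleaving.

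Aceto, Cimini and Ingólfsdóttir [6] record that no axiomatisation complete for open terms is known for recursion-free CCS itself. To my knowledge, both axiomatisability and decidability have remained open, for strong and weak bisimilarity alike.

### New results

Let $A$ be the set of names.

**Theorem A.** Let $|A|\ge2$. From a Turing machine $M$ one can compute terms $t_M,u_M$ in three variables, built from $0$, prefixing, choice, parallel composition and restriction, with the following properties.

1. If $M$ does not halt on the blank tape, then $\sigma(t_M)$ and $\sigma(u_M)$ are rooted branching bisimilar for every assignment $\sigma$ of processes, finite or infinite, to the variables.
2. If $M$ halts, then $\sigma(t_M)$ and $\sigma(u_M)$ have different weak traces for some substitution $\sigma$ of closed terms.

Call an equivalence *weak* if it contains rooted branching bisimilarity and is contained in weak trace equivalence. On finite processes this includes branching, $\eta$, delay and weak bisimilarity, rooted or not, and the usual weak simulation, failures, testing and trace equivalences [11].

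**Corollary.** Let $|A|\ge2$. For every weak equivalence, the valid equations of recursion-free CCS are not recursively enumerable. This remains true after adding any operators interpreted in transition systems over the same actions. In particular, there is no sound and complete proof system with recursively enumerable axioms and finitary rules. If $A$ is finite and the equivalence is decidable on closed terms, validity is $\Pi^0_1$-complete.

Indeed, in each of these settings $t_M=u_M$ is valid exactly when $M$ does not halt. For the upper bound, enumerate the closed instances.

**Theorem B.** Let $A$ be finite. Validity modulo strong bisimilarity is decidable for recursion-free CCS with restriction, relabelling, left merge and communication merge. It coincides with formal-hypothesis bisimilarity.

**Theorem C.** Let $A$ be finite with $|A|\ge2$. Recursion-free CCS with restriction has no finite equational basis modulo strong bisimilarity. This holds whichever of relabelling, left merge and communication merge are included.

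Thus the finite bases of [7] and [8] have no common extension to the combined language. The programme of [3, 4] cannot be carried to full recursion-free CCS by any choice of auxiliary operators.

**Scope.** When $A$ is infinite, Theorem A restricts a cofinite set of names, as Milner's definition [14] permits. I make no claim for one name, or for infinite $A$ with only finite restriction sets. The restriction-free questions of [3] are not settled here.

## 2. Preliminaries

A *label* $\alpha$ is a name $a\in A$ or a co-name $\bar a$, with $\bar{\bar a}=a$. An *action* $\mu$ is a label or $\tau$. Terms are

$$t::=0\;\big|\;x\;\big|\;\mu.t\;\big|\;t+t\;\big|\;t\parallel t\;\big|\;t\backslash L\;\big|\;t[f]\;\big|\;t\mathbin{\lfloor\!\lfloor}t\;\big|\;(t\mid t).$$

Here $L\subseteq A$, and $f$ maps labels to labels, commutes with complementation, and is extended by $f(\tau)=\tau$. We write $t\backslash a$ for $t\backslash\{a\}$ and omit trailing $0$s.

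The transitions are standard. First, $\mu.t\xrightarrow{\mu}t$. If $t\xrightarrow{\mu}t'$, then

- $t+u\xrightarrow{\mu}t'$ and $t\parallel u\xrightarrow{\mu}t'\parallel u$, and symmetrically;
- $t\mathbin{\lfloor\!\lfloor}u\xrightarrow{\mu}t'\parallel u$ and $t[f]\xrightarrow{f(\mu)}t'[f]$;
- $t\backslash L\xrightarrow{\mu}t'\backslash L$, provided $\mu\notin L\cup\bar L$.

If $t\xrightarrow{\alpha}t'$ and $u\xrightarrow{\bar\alpha}u'$, then both $t\parallel u$ and $t\mid u$ have a $\tau$-transition to $t'\parallel u'$.

Strong bisimilarity is written $\sim$. The *weak traces* of a process are the label sequences of its finite runs, with $\tau$ erased.

A symmetric relation $\mathcal R$ is a *branching bisimulation* if, whenever $p\mathcal Rq$ and $p\xrightarrow{\mu}p'$, either

- $\mu=\tau$ and $p'\mathcal Rq$, or
- $q\,(\xrightarrow{\tau})^*\,q''\xrightarrow{\mu}q'$ with $p\mathcal Rq''$ and $p'\mathcal Rq'$.

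Two processes are *rooted branching bisimilar* if each initial transition of either is matched by a single transition of the other, with the same action and a branching bisimilar target.

For a word $v$ of labels, $\bar v$ is its letterwise complement and $v.t$ is the corresponding sequence of prefixes. We write $t^{(n)}$ for $n$ parallel copies of $t$.

## 3. Proof of Theorem A

We follow the classical strategy of detecting every way in which a word can fail to encode a computation [12]. The difficulty is that a recursion-free term has no loop with which to scan a long word. We use copies of the variables to do the scanning.

Fix distinct names $a,b$. Throughout this section each variable $x$ abbreviates $x\backslash(A\setminus\{a,b\})$. We may therefore assume that its instances use only these two names.

### 3.1 From tests to an equation

A *test* is a pair $(T,r)$, where $T$ is a term and $r\ge1$. An assignment $\sigma$ *passes* it if $b^r$ is a weak trace of $\sigma(T)\backslash a$.

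Given two *premise tests* $P_1,P_2$ and finitely many *error tests* $E_j$, call $\sigma$ a *witness* if it passes both premise tests and no error test.

**Lemma 1.** One can compute terms $t,u$ such that $\sigma(t)$ and $\sigma(u)$ have different weak traces if $\sigma$ is a witness, and are rooted branching bisimilar otherwise.

*Proof.* Put $R=a.0+\tau.0$ and $\langle T,r\rangle(Q)=(T\backslash a\parallel\bar b^r.Q)\backslash b$. Define

$$u_0=\sum_j\langle E_j\rangle(R),\qquad t_0=\langle P_1\rangle(\langle P_2\rangle(R))+u_0,\qquad t=\tau.t_0,\qquad u=\tau.u_0.$$

Consider the states reachable from $\sigma(t_0)$ or $\sigma(u_0)$. A copy of $R$ can become unguarded exactly when $\sigma$ passes the tests around it. Every visible transition is the $a$-move of an unguarded $R$. After either move of that $R$, no visible action is ever possible.

Call a state *live* if it has a nonempty weak trace, and *dead* otherwise. Relate live states to $R$ and dead states to $0$. The symmetric closure of this relation is a branching bisimulation:

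- A dead state has only $\tau$-moves, all to dead states.
- A move of a live state is a $\tau$-move to a live state, or an $a$- or $\tau$-move to a dead state. The first needs no answer, and $R$ matches the others.
- A live state silently reaches a live state in which $R$ is unguarded. There it matches both moves of $R$.

If $\sigma$ is a witness, then $\sigma(t_0)$ is live and $\sigma(u_0)$ is dead. Otherwise both are live or both are dead, so they are branching bisimilar, and the outer $\tau$ gives the root condition. ∎

### 3.2 An undecidable problem about paths

A *system* consists of

- an integer $k\ge2$, a set $\Delta\subseteq\{1,\dots,k-1\}$ and an element $\star\in\Delta$;
- maps $\mathrm{in},\mathrm{out}:\Delta\to\{1,\dots,k-1\}$;
- sets $\mathrm{First},\mathrm{Last}\subseteq\Delta$ and $\mathrm{Step}\subseteq\Delta^2$.

A *path* is a nonempty sequence $c_1\dots c_m$ with $c_1\in\mathrm{First}$, $c_m\in\mathrm{Last}$ and all consecutive pairs in $\mathrm{Step}$. It is a *solution* if, for every $n$ with $c_n=\star$,

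$$\mathrm{out}(c_i)=\mathrm{in}(c_{i+n})\qquad(1\le i\le m-n).\tag{1}$$

**Lemma 2.** From $M$ one can compute a system that has a solution if and only if $M$ halts on the blank tape.

*Proof.* Assume that $M$ has a one-way tape and a non-halting initial state. Write configurations as words padded with blanks $\square$, with the state attached to the scanned letter.

Consider the following words over input/output pairs of letters:

$$(\square^l\#\,/\,C_0\#)\;(B_1\#\,/\,C_1\#)\cdots(B_s\#\,/\,C_s\#),\qquad l,s\ge1.$$

Here $C_0$ is the initial configuration of length $l$, each $C_j$ with $j\ge1$ is the successor of a configuration $B_j$ of the same length, and $C_s$ is halting. These conditions are local, so a finite automaton recognises these words. Choose it so that the first $\#$ is read by a transition $\star$ used nowhere else.

Let $\Delta$ be the set of transitions, and let $\mathrm{in},\mathrm{out}$ give their letters. Number transitions and letters by positive integers below some $k$. Choose $\mathrm{First},\mathrm{Last},\mathrm{Step}$ so that paths are accepting runs.

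Condition (1) says that $B_1\#\cdots B_s\#$ is a prefix of $C_0\#\cdots C_s\#$. Equivalently, $B_j=C_{j-1}$ for all $j$. Thus solutions describe exactly the halting computations. ∎

### 3.3 Coding paths by heights

Fix a system, and put

$$H=9k,\qquad F=10k+1=H+k+1.$$

The *height* of a word is its number of $a$s minus its number of $\bar a$s.

For $c\in\Delta$, write $d=\mathrm{in}(c)$ and $e=\mathrm{out}(c)$. Let $[c]\in\{a,\bar a\}^*$ be the word whose prefix heights move monotonically between the successive values

$$0,\ H,\ d,\ H+e,\ d,\ H,\ k-d,\ H+k-e,\ k-d,\ H,\ c,\ H,\ 0.$$

It has six peaks, and its nonempty proper prefixes have heights strictly between $0$ and $F$. The words $[c]$ are distinct, and together with $a^Fb$ they form a prefix-free set.

The *code* of a path is $w=[c_1]\cdots[c_m]a^F$. Its height is $0$ only at block boundaries, and is $F$ only at the end. Denote its successive valley and peak heights by

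$$v_0=0,\ p_1,\ v_1,\ \dots,\ p_{6m},\ v_{6m}=0,\ p_{6m+1}=F.$$

For $1\le n\le m$, condition (1) is equivalent to

$$p_j-v_{6n+i}\le H\qquad\text{for }1\le j\le6(m-n),\quad i\in\{j-1,j\}.\tag{2}$$

To see this, note that peaks of height $H$ impose no condition. The second peak of block $r$ gives $\mathrm{out}(c_r)\le\mathrm{in}(c_{r+n})$, and the fourth gives the reverse inequality.

### 3.4 The tests

Let $\mathrm{Next}(\varepsilon)=\{[c]:c\in\mathrm{First}\}$. Let $\mathrm{Next}(c)$ consist of the words $[c']$ with $(c,c')\in\mathrm{Step}$, together with $a^Fb$ if $c\in\mathrm{Last}$.

Let $S$ be one of these sets, or the set $\{a\bar a\}$. A *deviation from $S$* is a nonempty word over $\{a,\bar a,b\}$ that is not a prefix of a word in $S$, but all of whose nonempty proper prefixes are proper prefixes of words in $S$. There are finitely many deviations. Since $S$ is prefix-free and $b$ occurs in its words only as a last letter, we have:

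> **(D)** Every word $vb$ with $v\in\{a,\bar a\}^*$ begins with a word of $S$ or with a deviation from $S$, and not with both.

Write $y^\circ=y\backslash b$ and $z^\circ=z\backslash b$. The premise tests are

$$P_1=(x\parallel y^\circ,\ 1),\qquad P_2=(z\parallel\bar a.z^\circ,\ 1).$$

Put $\mathsf{ok}=b^{F+2}.0$ and

$$\mathrm{Scan}(p,Q)=p\parallel(x\parallel y^\circ)^{(F)}\parallel\bar b^F.Q.$$

The error tests are the pairs $(T,F+2)$ for the following terms $T$.

- **E1.** $x\parallel\bar\delta.\mathsf{ok}$, for each deviation $\delta$ from $\mathrm{Next}(\varepsilon)$.
- **E2.** $\mathrm{Scan}(x,\overline{[c]\delta}.\mathsf{ok})$, for each $c\in\Delta$ and each deviation $\delta$ from $\mathrm{Next}(c)$.
- **E3.** $\mathrm{Scan}(z,\bar\delta.\mathsf{ok})$, for each deviation $\delta$ from $\{a\bar a\}$.
- **E4.** $\mathrm{Scan}\big(x,\ \overline{[\star]}.(y^\circ\parallel(z^\circ)^{(k)}\parallel(\bar a.z^\circ)^{(k)}\parallel a^F.\mathsf{ok})\big)$.

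The *comparison phase* of E4 begins when $\overline{[\star]}$ has been consumed. Its $2k$ components $z^\circ$ and $\bar a.z^\circ$ are the *buffers*.

In the runs considered below, the participants in this phase are one copy of $x$ following a code $w$, the new copy of $y$ following $\bar w$, the buffers, and $a^F.\mathsf{ok}$. We use this notation:

- $X$ and $Y$ are the heights in $w$ of the positions reached by those copies of $x$ and $y$;
- $Z$ is the total height of the words performed by the buffers;
- $J$ is the number of letters of the prefix $a^F$ that have been performed.

All four start at $0$. Each communication pairs an $a$ with an $\bar a$, so

$$Y=X+Z+J.\tag{3}$$

When $z$ follows $a\bar aa\bar a\cdots$, half the buffers alternate between heights $0$ and $1$, and half between $0$ and $-1$. Hence $|Z|\le k$.

### 3.5 A witness gives a solution

Let $\sigma$ be a witness. Its values may be arbitrary processes. By $P_1$, there is $w\in\{a,\bar a\}^*$ such that $\sigma(x)$ has weak trace $wb$ and $\sigma(y)$ has weak trace $\bar w$.

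**Lemma 3 (skipping).** Let $v\in\{a,\bar a\}^*$ have height $0$, length at most $2|w|$, and all prefix heights in $[0,F]$. Suppose $\sigma(p)$ reaches $p'$ with weak trace $v$. Then $\sigma(\mathrm{Scan}(p,Q))$ silently reaches a state with $p'$ and $\sigma(Q)$ among its parallel components.

*Proof.* Let each pair $x\parallel y^\circ$ follow $w$ and $\bar w$. At a common position before the end, one member offers $a$ and the other $\bar a$. The pair can therefore perform $\bar aa$ and reach the next common position. It can do this up to $|w|$ times, then finish the two words by internal communication, and perform $b$.

Let the $i$-th pair answer the steps of $v$ between heights $i-1$ and $i$. These steps form a word $(a\bar a)^j$ with $j\le|w|$. Afterwards let all pairs finish. Their $F$ actions $b$ release $Q$. ∎

**The word $w$ is the code of a path.** Since E1 fails, (D) shows that $wb$ begins with $[c_1]$ for some $c_1\in\mathrm{First}$. Suppose $wb=[c_1]\cdots[c_i]w'b$. If $w'b$ began with a deviation from $\mathrm{Next}(c_i)$, we could skip $[c_1]\cdots[c_{i-1}]$ and pass E2. So $w'b$ begins with a word of $\mathrm{Next}(c_i)$. Iterating, we find that $w$ is the code of a path $c_1\dots c_m$.

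**The buffers are long enough.** By $P_2$, $\sigma(z)$ has a weak trace $vb$ with $v\in\{a,\bar a\}^*$. The same argument, using E3 and skipping $(a\bar a)^j$ for $j<|w|$, shows that $v$ begins with $(a\bar a)^{|w|}$.

Let the buffers follow this prefix. Whenever $Z<k$ some buffer is at its lower height, and whenever $Z>-k$ some buffer is at its upper height. So $Z$ can follow any walk from $0$ within $[-k,k]$ of at most $2|w|$ unit steps.

**The path is a solution.** Otherwise (2) gives $n,j,i$ with $c_n=\star$, $i\in\{j-1,j\}$ and

$$p_j-v_{6n+i}\ge H+1.$$

We show that E4 passes. Skip $[c_1]\cdots[c_{n-1}]$ and read $[\star]$. The comparison phase starts with $x$ at valley $6n$ and $y$ at valley $0$.

Advance $x$ and $y$ together, one slope at a time, with $J=0$. They communicate directly until one finishes its slope, and the buffers absorb the rest of the other slope. Corresponding peaks, and corresponding valleys, differ by at most $k$. Between them $Z=Y-X$ changes monotonically, so it stays in $[-k,k]$.

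If $i=j-1$, stop when $x$ and $y$ are at valleys $6n+j-1$ and $j-1$. If $i=j$, stop when they are at peaks $6n+j$ and $j$.

Now let the prefix $a^F$ communicate with the buffers until $Z=-k$. This uses at most $2k$ letters. Its remaining letters communicate with $y$ as $Y$ rises in the first case, and with $x$ as $X$ falls in the second. By (3), the prefix is exhausted when $Y-X=F-k=H+1$. The assumed inequality ensures that the slope is long enough.

The buffers make at most $(|w|-F)+|w|+F=2|w|$ steps, so this run is possible. It reaches $\mathsf{ok}$, contradicting that $\sigma$ is a witness.

### 3.6 A solution gives a witness

Let $w$ be the code of a solution $c_1\dots c_m$. Set

$$\sigma(x)=wb.0,\qquad\sigma(y)=\bar w.0,\qquad\sigma(z)=(a\bar a)^{F|w|+1}b.0.$$

Both premise tests pass.

In an error test, the copies of the variables can supply at most $F+1$ unrestricted actions $b$. A passing run must therefore reach $\mathsf{ok}$. It must consume all prefixes guarding $\mathsf{ok}$ by communication, because its only visible action is $b$. By (D), E1 fails.

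For the other tests, consider the moment when $\bar b^F$ has just been consumed. In E3, the copy of $z$ has made at most $2F|w|$ steps and has not reached its $b$. So in every case $F$ copies of $x$ have finished, each having performed a word of height $F$.

The heights of the words performed by the $2F+1$ variable copies sum to $0$. Each of the $F$ copies of $y$ contributes at least $-F$, with equality only if it has finished. The one remaining copy, of $x$ or $z$, contributes at least $0$. Consequently all copies of $y$ have finished, and the remaining copy is at height $0$.

Only that copy can now interact with the continuation $Q$. Its remaining word is $(a\bar a)^jb$ with $j\ge1$, or $[c_{i+1}]\cdots[c_m]a^Fb$ with $0\le i\le m$. By prefix-freeness and (D), E2 and E3 fail.

Suppose that E4 passes. Its comparison phase starts with $x$ at valley $6n$, for some $n$ with $c_n=\star$. Consider this phase up to the moment when $J=F$. At that moment (3) gives

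$$Y-X\ge H+1,\qquad\text{and hence}\qquad Y>9k,\quad X\le k.\tag{4}$$

Call a step between heights $5k$ and $5k+1$ a *crossing*. Every slope of $w$ contains exactly one crossing and has length at least $8k$. By (4), there are $j\ge1$ and $0\le i\le6(m-n)$ such that, in this phase:

- $Y$ has crossed upwards $j$ times and downwards $j-1$ times. It has completed $j-1$ descents, and finally $Y\le p_j$.
- $X$ has crossed $i$ times in each direction. It has completed $i$ ascents, and finally $X\ge v_{6n+i}$.

During a complete ascent of $X$, the value $Z$ falls by at most $2k$ and $J$ does not fall. By (3), $Y$ rises by at least $6k$. Since $0\le Y\le10k+1$, it crosses upwards during that ascent. Hence $i\le j$.

Likewise, during a complete descent of $Y$, the value $X$ falls by at least $6k$ and so crosses downwards. Hence $j-1\le i$.

Thus $i\in\{j-1,j\}$ and $p_j-v_{6n+i}\ge H+1$. If $j\le6(m-n)$, this contradicts (2). Otherwise $j=6(m-n)+1$, so $p_j=H$, which is again a contradiction. Therefore E4 fails, and $\sigma$ is a witness.

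Sections 3.5 and 3.6, together with Lemmas 1 and 2, prove Theorem A. ∎

## 4. Proof of Theorem B

From now on $A$ is finite and all operators of Section 2 are allowed.

We use de Simone's formal-hypothesis bisimulation [17]. It is a sound proof method, but is incomplete for general process languages [6, 16, 17]. We prove that it is complete for CCS. As in [7], the proof uses a distinguishing substitution. Ours has to survive arbitrary restrictions, so it marks states using only the lengths of $\tau$-runs.

### 4.1 Symbolic transitions

A *hypothesis* is a triple $(x,\mu,x')$, where $x$ and $x'$ are variables; $x'$ is its *target*. Add the axioms

$$x\xrightarrow{\mu,\ \{(x,\mu,x')\}}x'$$

to the transition rules, and let every rule collect the hypotheses of its premises. This defines *symbolic transitions* $t\xrightarrow{\mu,\Gamma}t'$, where $\Gamma$ is a multiset of at most two hypotheses. Call $\Gamma$ *fresh* for given terms if its targets are distinct and do not occur in those terms.

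Let $\simeq$ be the largest symmetric relation with the following property: if $t\simeq u$ and $t\xrightarrow{\mu,\Gamma}t'$ with $\Gamma$ fresh for $t,u$, then $u\xrightarrow{\mu,\Gamma}u'$ for some $u'\simeq t'$. Let $\simeq_j$ be its $j$-th approximant, with $\simeq_0$ the universal relation. These relations are invariant under injective renaming of variables.

The *size* of a term counts all symbols, including variables. A position is *static* if every operator strictly above it is parallel composition, restriction or relabelling. Inspection of the rules shows:

- Transitions never duplicate a subterm or increase size.
- Each hypothesis puts one occurrence of its target at a static position.
- A subterm at a static position stays there unchanged unless it takes part in the transition.

**Lemma 4.** Let $\theta$ be a substitution. Then $\theta(t)\xrightarrow{\mu,\Gamma}g$ if and only if there are

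- a transition $t\xrightarrow{\mu,G}t'$ with $G$ fresh for $t$,
- a substitution $\theta'$ agreeing with $\theta$ outside the targets of $G$, and
- a transition $\theta(y)\xrightarrow{\nu,\Gamma_\gamma}\theta'(y')$ for each $\gamma=(y,\nu,y')\in G$,

such that $g=\theta'(t')$ and $\Gamma$ is the multiset sum of the $\Gamma_\gamma$. The targets of $G$ can be chosen outside any given finite set.

*Proof.* Cut the derivation wherever it enters a substituted term, and replace the removed part by a hypothesis with a new target. Conversely, replace each hypothesis by the given derivation. ∎

### 4.2 Completeness

**Proposition 5.** The equation $t=u$ is valid modulo $\sim$ if and only if $t\simeq u$.

*Proof.* By Lemma 4, the closed instances of $\simeq$-related pairs form a bisimulation. This proves one direction.

Suppose that $t=u$ is valid. Let $s$ bound the sizes of $t$ and $u$, and fix $n\ge1$. We prove $t\simeq_nu$.

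**The substitution.** Build a forest whose roots, at level $0$, are the variables of $t,u$. For every action $\mu$, each node of level less than $n$ has $2s+2$ children reached by edges labelled $\mu$.

Put $B=s(n+1)$. Give the non-root nodes $v$ distinct positive multiples $W_v$ of $2B+2$, and let $N$ be a larger multiple of $2B+2$. Let the *chain* $\langle\ell\rangle$ be a constant behaving as $\tau^\ell.0$.

Regard each node as a process that can follow its outgoing edges. Give each non-root node two further transitions, its *long exit* and its *short exit*:

$$v\xrightarrow{\tau}\langle N\rangle,\qquad v\xrightarrow{\tau}\langle N-W_v\rangle.$$

Every node is a finite process, and so is denoted by a closed term. Hence $t\sim u$ when the variables are read as roots.

A *configuration* is a term of size at most $s$ over nodes and chains, in which chains and non-root nodes occur only at static positions. Configurations are closed under transitions.

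**Claim 1.** *Bisimilar configurations contain each non-root node equally often.*

Let $d(g)$ be the length of a longest run of $g$. Let $\omega(g)$ be the sum of $N-\ell$ over the occurrences of chains $\langle\ell\rangle$ in $g$.

A run has at most $B$ steps outside chains. Indeed, each such step consumes a prefix, moves a leaf down the forest, or takes an exit. A longest run exhausts every chain that is present or entered. It takes no short exit, since the long exit would give a longer run. Therefore

$$d(g)+\omega(g)\equiv r\pmod N\qquad\text{for some }0\le r\le B.$$

Bisimilar configurations have equal $d$, so their values of $\omega$ are within distance $B$ modulo $N$. For matching transitions between bisimilar pairs, the increments of $\omega$ are therefore within distance $2B$ modulo $N$.

A short exit at $v$ has increment $W_v$. A transition that is not a short exit has increment $0$ or $1$. By the choice of $W_v$ and $N$, a short exit at $v$ can be matched only by a short exit at $v$. Each such exit removes one occurrence of $v$, and every occurrence can take it. Claim 1 follows.

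**Claim 2.** *If $g\sim g'$ are chain-free configurations, a transition of $g$ that takes no exit is matched by one that takes no exit and uses the same multiset of edges.*

For each non-root node $v$, count the occurrences of $v$ and its descendants. A transition without exits increases this count by the multiplicity with which it uses the edge into $v$. An exit decreases some count. Apply Claim 1 before and after the matching transitions to obtain Claim 2.

**Conclusion.** Regard nodes as variables and edges as hypotheses. We show by induction on $j\le n$ that bisimilar chain-free configurations whose nodes have level at most $n-j$ are related by $\simeq_j$.

The case $j=0$ is trivial. For $j>0$, consider a fresh symbolic transition. Rename its targets to distinct children, along edges with the required actions, that occur in neither configuration. There are enough children for this. Claim 2 gives a matching transition with the same hypotheses and a bisimilar target. Levels increase by at most one, so the induction hypothesis applies.

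Hence $t\simeq_nu$ for every $n$. For fixed $\mu$ and $\Gamma$, a term has finitely many symbolic successors. So $\bigcap_n\simeq_n$ has the defining property of $\simeq$, and $t\simeq u$. ∎

Up to renaming, there are finitely many pairs of terms of size at most $s$, each with finitely many fresh transitions. Transitions do not increase size. Thus $\simeq$ can be computed on these pairs as a finite greatest fixed point. This proves Theorem B. ∎

## 5. Proof of Theorem C

We use Moller's method [15] of finding a property preserved by all small valid equations. The property here records which partner in a communication carries the continuation.

### 5.1 The equations

Fix distinct $a,b\in A$, and put $Z_h=z_h\backslash A$ for $h=0,1,2$. With $\prod$ denoting parallel composition, define

$$D(P,Q)=a.P+\bar a.Q+\sum_{c\in A\setminus\{a\}}c.Z_0,$$

$$S_n(P,Q)=\Big(\prod_{i=1}^n\big(x_i\backslash(A\setminus\{b\})\parallel D(P,Q)\big)\backslash b\Big)\backslash a.$$

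Consider the equation

$$S_n(Z_1,Z_2)=S_n(Z_1\parallel Z_2,\,0).\tag{$e_n$}$$

It is valid. On both sides, a communication on $a$ releases one copy each of $Z_1$ and $Z_2$. These perform only $\tau$, so their static positions do not affect behaviour. Pairing the states reached by the same component moves gives a bisimulation.

Let $\mathcal E$ be a finite set of valid equations whose sides have size at most $K$, and take

$$n>4|A|(K+4).$$

We show that $\mathcal E$ does not derive $e_n$ in the full language. This also covers the sublanguages in Theorem C, because each denotes all finite processes and so has the same notion of validity.

Write $S=S_n(Z_1,Z_2)$. A *start run* consists of $n$ symbolic $\tau$-transitions, the $i$-th having the single hypothesis $(x_i,\tau,x_i')$. The $x_i'$ are new variables. The unique start run of $S$ ends in the term $S'$ obtained by priming each $x_i$.

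Every term $\simeq S$ has a start run. Call the end $g$ of such a run a *started term*. Then $g\simeq S'$, and each $x_i'$ occurs exactly once in $g$, at a static position.

Let $\mathrm{en}(g)$ be the set of $h\in\{0,1,2\}$ such that $g$ has a transition with a hypothesis of the form $(z_h,\tau,z')$. This set is invariant under $\simeq$.

An *$i$-call* is a $\tau$-transition whose only hypothesis is a $\bar b$-move of $x_i'$. In later states, the definition refers to the variable that has replaced $x_i'$.

We have $\mathrm{en}(S')=\varnothing$. Apart from $\tau$-moves of the $x_i'$, the transitions of $S'$ are exactly the following.

1. For each $i$, an $i$-call. Afterwards there is no $i$-call, there is a $j$-call for every $j\ne i$, and $\mathrm{en}=\{0\}$.
2. For each $i$ and each $c\in A\setminus\{a,b\}$, a hypothesis-free $c$-transition. Afterwards there is no $i$-call, and $\mathrm{en}=\{0\}$.
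3. For each $i\ne j$, hypothesis-free $\tau$-transitions after which there is neither an $i$-call nor a $j$-call. Afterwards $\mathrm{en}=\{1,2\}$, and a subsequent $\tau$-move of $z_h$ removes $h$ from $\mathrm{en}$.

### 5.2 The structure of a started term

Let $g$ be a started term. Its *atoms* are the subterm occurrences at static positions whose head is not parallel composition, restriction or relabelling. In particular, each $x_i'$ is an atom.

A transition moves one atom or synchronises two, and leaves everything else unchanged. The set $\mathrm{en}$ of a term is the union of the sets of its atoms.

A *port* is a pair consisting of an atom and a label. Follow the label upwards through the relabellings until a restriction blocks it or it reaches the root. In the second case the port is *visible*. Its *sign* records whether the final label is a name or a co-name.

Ports of distinct atoms are *linked* if their labels reach the atoms' lowest common ancestor and are complementary there. This is exactly the condition for synchronisation. Linked ports have opposite signs and are either both visible or both invisible. Their complementary ports are also linked.

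**Lemma 6.** For each $i$, exactly one atom $D_i$ synchronises with $x_i'$ in $i$-calls. Every transition after which there is no $i$-call moves $D_i$.

*Proof.* An $i$-call exists, and must synchronise $x_i'$ with another atom $D_i$. A transition that does not move $D_i$ leaves an $i$-call available. This proves the second statement. No $i$-call is available after an $i$-call, so every $i$-call moves $D_i$. ∎

Call the atoms $D_i$ *controllers*. Different indices may have the same controller. A static position *separates* $i$ if exactly one of $x_i'$ and $D_i$ lies at or below it.

**Lemma 7.** A static position separates at most $4|A|$ indices. In particular, there are at least five controllers.

*Proof.* For each $i$, choose a move of $D_i$, with label $\alpha_i$, that takes part in an $i$-call.

For $j\ne i$, the port $(D_i,\alpha_i)$ is not linked to $(x_j',\bar b)$. Otherwise the same move of $D_i$ would give both an $i$-call and a $j$-call. The two targets would differ only in the names of the variables at the positions of $x_i'$ and $x_j'$. But the first target has a $j$-call and the second does not.

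Suppose a position separates $i$. Exactly one of the linked ports $(D_i,\alpha_i)$ and $(x_i',\bar b)$ lies at or below it. Record which of the two it is, and the label with which it arrives at the position. There are $4|A|$ possible records. If distinct $i,j$ had the same record, then $(D_i,\alpha_i)$ would be linked to $(x_j',\bar b)$, which was excluded.

Finally, the position of a controller separates all its indices, and $n>16|A|$. ∎

Call a controller *split* if it has a hypothesis-free move, with an action other than $\tau$, to a term whose $\mathrm{en}$ is $\{1\}$ or $\{2\}$. This depends only on the controller as a term, and not on its surroundings.

**Lemma 8.** Either all controllers of $g$ are split or none is.

*Proof.* Choose one index $i$ for each controller.

By (2) in the list of transitions and Lemma 6, $D_i$ has a port visible as $c$ for each $c\in A\setminus\{a,b\}$. These ports use $|A|-2$ distinct names. The name of $\alpha_i$ is different from all of them. Otherwise $(x_i',\bar b)$ would be visible, whereas $S'$ has no visible transition with a hypothesis. Call these $|A|-1$ names *reserved* at $D_i$, and call the one remaining name *free*.

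A move of $D_i$ on a reserved name gives a visible transition of $g$ or a synchronisation with $x_i'$. It is matched by a transition of kind 1 or 2. Since $\mathrm{en}(g)=\varnothing$, the target of that move has $\mathrm{en}=\{0\}$.

For distinct controllers $D_i,D_j$, consider a transition of $g$ matching one of kind 3 for $i,j$. By Lemma 6 it synchronises these two controllers. Its target does not have $0$ in $\mathrm{en}$, so both use their free names.

Call a hypothesis-free move of a controller on its free name an *offer*, and give it the sign of its port. We have shown two facts:

- Any two controllers have offers of opposite signs.
- Any two offers of opposite signs at distinct controllers synchronise.

Such a synchronisation is matched by a transition of kind 3. The sets $\mathrm{en}$ of the two offers' targets therefore have union $\{1,2\}$. They are disjoint, since otherwise some $h$ would remain in $\mathrm{en}$ after a $\tau$-move of $z_h$. Thus one is a singleton exactly when the other is.

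It remains to show that the graph of synchronising offers is connected. At most one controller lacks a positive offer, and at most one lacks a negative offer. So three controllers have offers of both signs. Choosing one offer of each sign at each of these three gives a six-cycle, and every other offer is adjacent to this cycle.

Hence either all offers have targets with singleton $\mathrm{en}$, or none does. Every controller has an offer, and moves on reserved names cannot make it split. ∎

Call $g$ *split* if its controllers are split. The start run of the left side of $e_n$ ends in a split term. The unique start run of the right side does not.

### 5.3 Small equations preserve splitting

Write $t\bowtie u$ if $t$ and $u$ are identical, or if

$$t=C[\theta(l)],\qquad u=C[\theta(r)],\qquad l\simeq r,\qquad\mathrm{size}(l)\le K,$$

for a one-hole context $C$ and a substitution $\theta$.

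**Lemma 9.** If $t\bowtie u$ and $t\xrightarrow{\mu,\Gamma}t'$, then $u\xrightarrow{\mu,\Gamma}u'$ for some $u'$ with $t'\bowtie u'$.

*Proof.* The case of identical terms is trivial. If the content of the hole does not move, use the same derivation for $u$. The hole is then kept or discarded.

Otherwise the content of the hole makes exactly one move. By Lemma 4, this move is an instance of a transition from $l$ to some $l'$, with hypotheses fresh for $l,r$. Match it by a transition from $r$ to some $r'\simeq l'$, and instantiate that transition in the same way. The hole is not duplicated, and $\mathrm{size}(l')\le K$. ∎

**Lemma 10.** If $g\bowtie g'$ are started terms and $g$ is split, then $g'$ is split.

*Proof.* By Lemma 8, it suffices to find one term that is a controller of both. We may assume that $g=C[\theta(l)]$ and $g'=C[\theta(r)]$ as above.

If the hole is not static, it lies strictly inside one atom. Choose a controller $D_i$ different from that atom. Then $D_i$, $x_i'$ and their link are unchanged in $g'$.

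Suppose the hole is static. At most $K$ static positions belong to the displayed occurrence of $l$, counting its variable leaves. By Lemma 7 and the choice of $n$, some index $i$ is separated by none of them.

If $x_i'$ is outside the hole, so is $D_i$, and again their link is unchanged. Otherwise $x_i'$ and $D_i$ lie in the same copy of $\theta(y)$, for a static occurrence of a variable $y$ in $l$. They are linked inside that copy.

The variable $x_i'$ occurs statically in $g'$, and does not occur in $C$. So it occurs in $\theta(\tilde y)$ for some variable $\tilde y$ with a static occurrence in $r$. Then $r$ has a transition with a $\tau$-hypothesis on $\tilde y$. Since $l\simeq r$, the variable $\tilde y$ occurs in $l$.

As $x_i'$ occurs only once in $g$, we have $\tilde y=y$. Thus $\theta(y)$ occurs statically in $g'$, and $D_i$ is a controller of $g'$. ∎

Suppose that $\mathcal E$ derives $e_n$. Then its two sides are joined by a finite sequence of rewrites, each applying one equation of $\mathcal E$ in either direction. By Proposition 5, all terms in the sequence are $\simeq S$, and consecutive terms are related by $\bowtie$. Choose the $x_i'$ fresh for the whole sequence.

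By Lemmas 9 and 10, the property of having a start run that ends in a split term passes from each term to the next. The left side of $e_n$ has this property and the right side does not. This contradiction proves Theorem C. ∎

## References

1. L. Aceto, E. Anastasiadi, V. Castiglioni, A. Ingólfsdóttir. Non-finite axiomatisability results via reductions: CSP parallel composition and CCS restriction. LNCS 13560, 2022.
2. L. Aceto, E. Anastasiadi, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. In search of lost time: Axiomatising parallel composition in process algebras. LICS 2021. arXiv:2105.00735.
3. L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. On the axiomatisation of branching bisimulation congruence over CCS. CONCUR 2022. arXiv:2206.13927.
4. L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. Axiomatising weak bisimulation congruences over CCS with left merge and communication merge. *Theoretical Computer Science* 1047:115325, 2025.
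5. L. Aceto, V. Castiglioni, A. Ingólfsdóttir, B. Luttik. Non finite axiomatisability of weak bisimulation-based congruences. *Theoretical Computer Science* 1054:115453, 2025.
6. L. Aceto, M. Cimini, A. Ingólfsdóttir. A bisimulation-based method for proving the validity of equations in GSOS languages. SOS 2009. arXiv:1002.2864.
7. L. Aceto, W. Fokkink, A. Ingólfsdóttir, B. Luttik. A finite equational base for CCS with left merge and communication merge. *ACM Transactions on Computational Logic* 10(1), 2009.
8. L. Aceto, A. Ingólfsdóttir, B. Luttik, P. van Tilburg. Finite equational bases for fragments of CCS with restriction and relabelling. IFIP TCS 2008.
9. J. A. Bergstra, J. W. Klop. Process algebra for synchronous communication. *Information and Control* 60, 1984.
10. J. A. Bergstra, J. W. Klop. Algebra of communicating processes with abstraction. *Theoretical Computer Science* 37, 1985.
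11. R. J. van Glabbeek. The linear time–branching time spectrum II. CONCUR 1993.
12. J. Hartmanis. Context-free languages and Turing machine computations. *Proceedings of Symposia in Applied Mathematics* 19, 1967.
13. M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *Journal of the ACM* 32(1), 1985.
14. R. Milner. *Communication and Concurrency*. Prentice Hall, 1989.
15. F. Moller. The nonexistence of finite axiomatisations for CCS congruences. LICS 1990.
16. A. Rensink. Bisimilarity of open terms. *Information and Computation* 156, 2000.
17. R. de Simone. Higher-level synchronising devices in Meije-SCCS. *Theoretical Computer Science* 37, 1985.
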